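\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\step}[2]{\medskip\noindent{\sc Step #1} ({\em #2}).}
\newenvironment{proof}{\noindent{\em Proof.}}{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

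\begin{document}
\title{\bf Zador's constant need not be attained\\ by any periodic quantizer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, in every large enough dimension and for every $r>0$, there is a norm for which no periodic quantizer attains the constant in Zador's Theorem, whatever the number of points per period. More precisely, every set of Wang tiles that tiles the plane can be encoded in a norm whose asymptotically optimal quantizers reproduce its tilings. The main difficulty is that codewords move freely and that no error term can be afforded. We overcome it with a stability lemma for a single Voronoi cell and an exact cancellation of first order terms.
\end{abstract}

\section{Introduction}

Vector quantization, or clustering, replaces a distribution on $\R^d$ by a codebook of $n$ points chosen to minimize a mean loss. When the loss is the $r$-th power of a norm $N$, Zador's Theorem \cite{Za,GL} states that the optimal mean loss behaves like $Q_r([0,1]^d,N)\,\|h\|_{d/(d+r)}\,n^{-r/d}$, where $h$ is the density of the distribution. Boutoille and Pag\`es \cite{BP} recently extended it to two anisotropic families of similarity measures, Bregman divergences and fields of positive definite matrices. Both are locally ellipsoidal, so they lead back to the Euclidean constant. In all these results the role of the distribution is explicit. What remains unknown is the constant, that is, the best way to arrange points in the whole space.

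Since Gersho \cite{Ge}, the expected answer has been that optimal quantizers crystallize (see \cite{GN} and \cite[Section~8]{GL}). A lattice is optimal when the unit ball of $N$ tiles the space, and in the Euclidean plane \cite{FT}. In Euclidean $3$-space the body-centered cubic lattice is the conjectured optimum. It is the best lattice \cite{BS,BCR,Luo} and it is locally optimal among periodic configurations \cite{AI}. In higher dimensions one allows several points per period, and several cell shapes \cite{SV}. This leads to the crystallization problem for quantizers: \emph{is Zador's constant always attained by some periodic configuration?} We refer to \cite{BL} for the same question in other settings.

The aim of this paper is to show that, for general norms, the answer is negative (Theorem~\ref{thm:main}). We prove in fact that the quantization problem of a norm can simulate any set of Wang tiles that tiles the plane (Theorem~\ref{thm:wang}). The Euclidean case remains open.

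Aperiodic sets of Wang tiles go back to Berger \cite{Be}. The idea of turning them into lattice gases without periodic ground states is due to Radin \cite{Ra}; see also Mi\k{e}kisz \cite{Mi}. Greenfeld and Tao \cite{GT} encoded an aperiodic system of constraints in a single translational tile in high dimension, and we borrow from them the principle of spending dimensions to store constraints. These constructions do not apply to norms. There is only one type of codeword, the only freedom is the choice of a convex body, and a convex body which tiles by translations always admits a lattice tiling \cite{Ve,McM}. Our unit ball is therefore not a tile. It is a small perturbation of a prism whose tilings contain freely sliding columns, and the Wang tiles are stored in the heights of the columns.

The main difficulty is that periodic configurations come arbitrarily close to the optimal value. An expansion of this value in the size of the perturbation, to any order, cannot decide the question. We need an exact lower bound, valid when the codewords are free to move. It comes from a stability lemma for one Voronoi cell (Proposition~\ref{prop:stab}) and from a design of the norm for which all first order terms are discrete divergences. This use of null Lagrangians is familiar from work on the Cauchy--Born rule \cite{FrT}.

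The paper is organized as follows. Section~\ref{sec:back} contains background and Section~\ref{sec:main} the main results. The norm is built in Section~\ref{sec:norm}, and the energy of one cell is studied in Section~\ref{sec:cell}. Section~\ref{sec:proof} contains the proof, divided into steps. Section~\ref{sec:finite} describes optimal quantizers at a large finite level. The stability lemma is proved in an appendix.

\section{Definitions and background}\label{sec:back}

\subsection{$L^r$-optimal quantization with respect to a norm}

\begin{definition}
Let $r>0$, let $N$ be a norm on $\R^d$ and let $P$ be a probability distribution. The optimal quantization error at level $n$ is given by
\[
e_{r,n}(P,N)^r=\inf_{\#\Gamma\le n}\int\min_{a\in\Gamma}N(\xi-a)^r\,P(d\xi).
\]
\end{definition}

\begin{theorem}[Zador; see {\cite[Theorem~6.2]{GL}} and \cite{LP}]
If $P$ has a finite moment of some order larger than $r$, and $h$ is the density of its absolutely continuous part, then
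\[
\lim_n n^{r/d}e_{r,n}(P,N)^r=Q_r([0,1]^d,N)\,\|h\|_{d/(d+r)},\qquad\text{where } Q_r([0,1]^d,N)\in(0,\infty).
\]
\end{theorem}

\subsection{Periodic quantizers}

Let $\Gamma\subset\R^d$ be locally finite, with $\dist(\cdot,\Gamma)$ bounded. When the limits exist, set
\[
\dens(\Gamma)=\lim_{t\to\infty}\frac{\#(\Gamma\cap[-t,t]^d)}{(2t)^d},\qquad
\mathcal E_r(\Gamma)=\lim_{t\to\infty}\frac1{(2t)^d}\int_{[-t,t]^d}\min_{a\in\Gamma}N(\xi-a)^r\,d\xi ,
\]
and $Q_r(\Gamma,N)=\dens(\Gamma)^{r/d}\mathcal E_r(\Gamma)$. This quantity is invariant under dilations of $\Gamma$. A \emph{periodic quantizer} is a nonempty finite union of translates of a lattice of rank $d$.

\begin{proposition}\label{prop:inf}
One has $Q_r(\Gamma,N)\ge Q_r([0,1]^d,N)$. The infimum of $Q_r(\Gamma,N)$ over periodic quantizers is $Q_r([0,1]^d,N)$.
\end{proposition}

\begin{proof}
For the first claim, quantize $[-t,t]^d$ by the points of $\Gamma$ lying within a bounded distance of it. For the second, take $\Gamma_n+\Z^d$, where $\Gamma_n$ is an optimal quantizer of the unit cube at level $n$.
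\end{proof}

\subsection{Wang tiles}

A set of Wang tiles $\cW$ is a finite set of unit squares with coloured edges. A tiling places a translate of one of them at each node of $\Z^2$ so that adjacent edges match. It is \emph{periodic} if it is invariant under a subgroup of finite index. Berger \cite{Be} proved that some sets tile the plane but have no periodic tiling. Eleven tiles suffice \cite{JR}.

\subsection{The prism over the permutohedron}

Identify $\R^m$ with the hyperplane of $\R^{m+1}$ on which the coordinates add up to $0$, and let $e_0,\dots,e_m$ be the orthogonal projections of the canonical basis. Then $e_0,\dots,e_{m-1}$ is a basis of the lattice $\Lambda=A_m^*$. Let $V=-V$ be the set of sums $\sum_{i\in S}e_i$ over nonempty proper subsets $S$ of $\{0,\dots,m\}$. The Euclidean Voronoi cell of $\Lambda$ is the permutohedron
\[
B=\{x:\ell_v(x)\le1,\ v\in V\},\qquad \ell_v(x)=2\langle x,v\rangle/|v|^2 .
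\]
We use the following classical facts \cite[Chapter~21]{CS}.
\begin{itemize}
\item[(P1)] The facet $v$ of $B$ is $v/2+F_v$, where $F_v=-F_v=F_{-v}\subset v^\perp$.
\item[(P2)] Two distinct facets $v,v'$ meet if and only if their index sets are nested. We then write $v\sim v'$. In this case they share a ridge, $v'-v\in V$ and $\langle v,v'\rangle>0$.
\item[(P3)] The Delaunay cells of $\Lambda$ are simplices with edges in $V$. In particular, no point lies on the facets with the same index $v$ of two different cells of $B+\Lambda$.
\item[(P4)] The only vectors fixed by all permutations of coordinates that fix $v$ are the multiples of $v$.
\end{itemize}
We write $\|\cdot\|_B$ and $\|\cdot\|_{F_v}$ for the gauges. Let $d=m+1$. Points of $\R^d$ are written $\xi=(x,z)$, where $x\in\R^m$ is horizontal and $z$ is the height, and $e_z=(0,1)$. The prism $T=B\times[-\frac12,\frac12]$ has \emph{lateral} facets $v\in V$ and two horizontal facets $\pm$, with $\ell_\pm(\xi)=\pm2z$.

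\begin{lemma}\label{lem:tiling}
Consider a tiling of $\R^d$ by translates of $T$ which contains $T$. For each $v\in V$ there is an \emph{offset} $\delta_v\in[0,1)$ such that the facet $v$ of $T$ is faced by the tiles centered at $(v,\delta_v)$ and $(v,\delta_v-1)$, or by the first one alone if $\delta_v=0$. If some $\delta_v\ne0$, then $T\pm e_z$ are tiles.
\end{lemma}

\begin{proof}
Consider first a tiling of $\R^m$ by translates of $B$. Near a generic point of a ridge of a tile, each tile present is a half-space or a wedge along this ridge. By (P2) the wedges have angles in $(\pi/2,\pi)$. Such angles cannot add up to $\pi$, so no half-space is present. Two facets in contact are translates of each other by (P1), hence they coincide. The tiling is thus a translate of $B+\Lambda$. Now apply this to almost every horizontal section.
\end{proof}

\section{Main results}\label{sec:main}

\begin{theorem}[No periodic optimal quantizer]\label{thm:main}
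There is $d_0$ such that, for every $d\ge d_0$ and every $r\in(0,\infty)$, some norm $N$ on $\R^d$ satisfies
\[
Q_r(\Gamma,N)>Q_r([0,1]^d,N)\qquad\text{for every periodic quantizer }\Gamma .
\]
\end{theorem}

By Berger's theorem, this is a consequence of the following statement.

\begin{theorem}[Norms simulate Wang tiles]\label{thm:wang}
Let $\cW$ be a set of Wang tiles that tiles the plane. There is $d_0(\cW)$ such that, for every $d\ge d_0(\cW)$ and every $r\in(0,\infty)$, some norm $N$ on $\R^d$ has the following properties.

\smallskip\noindent $(a)$ Each tiling by $\cW$ is encoded by a uniformly discrete set $\Gamma^*$, of the form~\eqref{eq:ground} below, such that $Q_r(\Gamma^*,N)=Q_r([0,1]^d,N)$.

\smallskip\noindent $(b)$ The constant $Q_r([0,1]^d,N)$ is attained by a periodic quantizer if and only if $\cW$ has a periodic tiling.
\end{theorem}

\noindent{\bf Remarks.} $\bullet$ The unit ball of $N$ can be taken arbitrarily close to $T$, for which a lattice is optimal. It depends on $r$, and it is neither smooth nor strictly convex.

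\smallskip\noindent$\bullet$ The dimension $d_0$ is large and we have not tried to reduce it. The sets $\Gamma^*$ are invariant under a group of translations of rank $d-2$.

\smallskip\noindent$\bullet$ Theorem~\ref{thm:main} does not decide the Euclidean case, which governs the Bregman divergences of \cite{BP}. It shows that a proof of crystallization in all dimensions has to use more than the axioms of a norm.

\section{Construction of the norm}\label{sec:norm}

\subsection{From Wang tiles to constraints on increments}

Let $G=\Z^2\times\Z/2\Z$ and $\iota=(0,0,1)$. For $L$ a multiple of $4$, let $x\mapsto\bar x$ be the projection of $G$ onto $\cP=(\Z/L\Z)^2$. We call $\bar x$ the \emph{position} of $x$. Set $\cP_0=\{p\in\cP:2p=0\}$, $g_1^*=(L/2,0,0)$ and $g_2^*=(0,L/2,0)$.

Given a finite set $G_0\subset G\setminus\{0\}$ and sets $A_g\subset\R$, a \emph{solution} is a function $\eta:G\to\R$ such that
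\[
\eta(x+g)-\eta(x)\in A_g\qquad(x\in G,\ g\in G_0).
\]
Solutions are preserved by translations, by adding constants, and by the \emph{inversion} $\eta\mapsto-\eta(-\,\cdot)$.

\begin{lemma}\label{lem:rules}
One can choose $L$, a set $G_0$ containing $\pm(1,0,0)$, $\pm(0,1,0)$, $\iota$, $g_1^*$, $g_2^*$, finite unions $A_g$ of compact intervals with integer endpoints, and a uniformly bounded family of integer-valued solutions, called \emph{standard}, such that the following holds.

\smallskip\noindent$(a)$ Every solution is standard up to a constant, a translation and possibly an inversion. Its increments on any $3\times3$ square determine whether the inversion is needed, and the translation modulo $L$.

\smallskip\noindent$(b)$ Standard solutions encode tilings by $\cW$ through a local rule, and every tiling is so encoded. There is a solution with periodic increments if and only if $\cW$ has a periodic tiling. In that case some standard solution is periodic.

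\smallskip\noindent$(c)$ For $g\in G_0$, $\omega\notin A_g$ and $\eta$ standard, let $W(x)=\one_{\{\eta(x+g)-\eta(x)<\omega\}}$. Then $W(x)+W(x+\iota)$ depends only on $g$, $\omega$ and $\bar x$.

\smallskip\noindent$(d)$ For $i=1,2$, the point $0$ is isolated in $A_{g_i^*}$ and is neither its minimum nor its maximum. For $\eta$ standard, $\eta(x+g_i^*)=\eta(x)$ if and only if $\bar x\in\cP_0$.
\end{lemma}

\begin{proof}
\emph{Signs.} Attach finitely many signs to each node of $\Z^2$. One of them, $s_0$, is required to be equal at neighbouring nodes and stands for ``false''. The others encode the tile, copies of the neighbouring tiles, and auxiliary variables, so that the matching rules become a conjunction of clauses $s_1\vee s_2\vee s_3$. By the usual reduction to not-all-equal constraints (see \cite{Sc}), such a clause holds if and only if, for some sign $t$, neither $(s_1,s_2,t)$ nor $(-t,s_3,s_0)$ is constant. Tilings are thus described by translation invariant conditions of three kinds: two signs are equal, two signs are opposite, three signs are not all equal. These conditions are preserved when all signs are flipped.

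\emph{Colours.} Cut both layers of $G$ into $L\times L$ blocks, one for each node, with $L$ large. We express the conditions by means of a function $\chi:G\to\R$. We only use constraints $\chi(y)-\chi(x)\in C$ with $C=\{\pm k\}$ or $C=[-k,k]$, repeated under $L\Z^2\times\Z/2\Z$. Finitely many sites of each block, with distinct positions in $[1,L/4]^2$, are \emph{active}. The others are \emph{blank}. Blank sites at $\ell^\infty$-distance at most $2L$, whose positions do not differ by an element of $\cP_0$, must have equal colours. Then all blank sites have the same colour, which we normalize to $0$.

An active site stores a sign $s$ as the colour $ks$, $k\in\{1,2\}$, through a constraint $\{\pm k\}$ with the site of position $0$. Two such sites, with sizes $k,k'$, have equal signs if and only if their colours differ by at most $|k-k'|$. They have opposite signs if and only if the difference is $\pm(k+k')$. A colour which differs from $s$ by $\pm2$ and from $2s'$ by $\pm1$ must be $s+2s'$. This colour differs from $-s''$ by at most $2$ if and only if $s,s',s''$ are not all equal. Hence all three kinds of conditions can be imposed. We also require the signs of the two layers to be opposite, so that
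\begin{equation}\label{eq:odd}
\chi(x+\iota)=-\chi(x),\qquad|\chi|\le3 .
\end{equation}
Using intermediate copies, we arrange that each pair of sites carries at most one constraint, and that constrained active sites have different positions.

Let $G_0$ consist of $\iota,g_1^*,g_2^*$ and all $g$ with $|g|_\infty\le2L$ and $\bar g\notin\cP_0$. Let $C_{p,g}$ be the constraint on $\chi(x+g)-\chi(x)$ when $\bar x=p$. If there is none, we take $C_{p,g}=[-6,6]$, except that $C_{p,g_i^*}=\{0\}$ for $p\in\cP_0$.

\emph{Positions.} Let $[p]$ be the class of $p$ when the four points of $\cP_0$ are identified. Let $H(p)=100L\cdot10^{n([p])}$, where $n$ numbers the classes, and set
\[
A_g=\bigcup_{p\in\cP}\big(H(p+\bar g)-H(p)+C_{p,g}\big).
\]
The standard solutions are the functions $H(\bar x)+\chi(x)$. Claims $(b)$ and $(d)$ are clear once $(a)$ is known. In $(c)$, for a given $\bar x=p$, the value $W(x)$ is determined unless $\omega$ lies between the two points of a set $H(p+\bar g)-H(p)+\{\pm k\}$. In that case $W(x)+W(x+\iota)=1$ by~\eqref{eq:odd}.

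It remains to prove $(a)$. Let $\eta$ be a solution. If $g=y-x\in G_0$ and $\bar g\notin\cP_0$, then $\eta(y)-\eta(x)$ is within $6$ of $H(p+\bar g)-H(p)$ for a unique $p$. This defines a formal difference $\partial(x,y)=[p+\bar g]-[p]$. On a $3\times3$ square of one layer we have $\partial(x,y)+\partial(y,y')=\partial(x,y')$, because powers of $10$ satisfy no relation with coefficients of size at most $3$. Hence, for fixed $x$, any two of the $\partial(x,y)$ have the same positive term or the same negative term. As they are distinct, they all have the same negative term or they all have the same positive term. So the formal differences on the square are those of $H(p+\bar y)$, or those of $-H(p-\bar y)$, for a unique $p$. (The identification of $\cP_0$ causes no ambiguity, since it concerns at most one point of the square.)

Overlapping squares give the same sign and the same $p$, and so do the two layers since $A_\iota=[-6,6]$. After a translation and possibly an inversion, $\chi=\eta-H$ varies by at most $6$ in each unit step. It therefore varies by at most $6(4L+1)$ along each $g\in G_0$. As the values of $H$ are multiples of $100L$, it follows that $\chi$ satisfies all the constraints $C_{p,g}$.
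\end{proof}

\subsection{From increments to sliding columns}

We attach to each basis vector $e_i$, $1\le i\le m-1$, an element $g_i\in G_0$ and a number $\omega_i\notin A_{g_i}$. We use one index for each $g\in G_0$ and each bounded gap of $A_g$, and then $\omega_i$ is the midpoint of the gap. We also use at least $2L+3$ \emph{auxiliary} indices for each $g\in G_0$, with $\omega_i=1+\max A_g$. This is possible for every large enough $m$, which defines $d_0(\cW)$.

Let $\pi:\Lambda\to G$ be the surjective homomorphism given by $\pi e_0=0$ and $\pi e_i=g_i$. Its kernel is generated by $V_0=V\cap\ker\pi$. Indeed, modulo $V_0$, each $e_i$ is a combination of the auxiliary vectors above $\pm(1,0,0)$, $\pm(0,1,0)$ and $\iota$. The relations between these are generated by sums of two distinct vectors with opposite images, and such sums belong to $V_0$.

Fix a small $\varrho>0$ and define a linear form $\theta^0$ by
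\[
\theta^0(e_0)=\frac1{4m},\qquad\theta^0(e_i)=-\frac1{4m}-\varrho\,\omega_i .
\]
Then $\theta^0(e_0+e_i)=-\varrho\omega_i$, whereas $\frac1{5m}\le|\theta^0(v)|\le\frac13$ for all $v\in V$ other than $\pm(e_0+e_i)$. Define closed arcs $\cA_v=-\cA_{-v}$ of $\R/\Z$ as follows.
\begin{itemize}
\item If $v\in V_0$, then $\cA_v=\{\theta^0(v)\}$.
\item If $v=e_i$ with $i\ge1$, then $\cA_v=\theta^0(e_i)+\varrho\,[\min A_{g_i},\max A_{g_i}]$.
\item If $v=e_0+e_i$ and $\omega_i$ is the midpoint of a gap of length $2l$, then $\cA_v$ is the complement of $(-\varrho l,\varrho l)$.
\item In all other cases, $\cA_v$ is the complement of $(-\varrho/2,\varrho/2)$.
\end{itemize}
Every arc is at distance at least $\varrho/2$ from $0$.

\begin{lemma}\label{lem:arcs}
If $\varrho$ is small, a map $h:\Lambda\to\R/\Z$ satisfies $h(\alpha+v)-h(\alpha)\in\cA_v$ for all $\alpha\in\Lambda$ and $v\in V$ if and only if $h=\theta^0+\varrho\,\eta\circ\pi$ for some solution $\eta$.
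\end{lemma}

\begin{proof}
By the first kind of arc, $h-\theta^0$ is a function on $G$. By the second, its increments along $G_0$ are $O(\varrho)$, so it lifts to a real function $\varrho\eta$. The second and third kinds then say exactly that $\eta$ is a solution. The last kind is automatic, since solutions have bounded oscillation.
\end{proof}

Our optimal quantizers will be
\begin{equation}\label{eq:ground}
\Gamma^*=\big\{\big(\alpha,\ \theta(\alpha)+\varrho\,\eta(\pi\alpha)+n\big):\ \alpha\in\Lambda,\ n\in\Z\big\},
\end{equation}
where $\eta$ is standard and $\theta$ is a linear form close to $\theta^0$. They are small perturbations of the lattice $\cL=\{(\alpha,\theta(\alpha)+n)\}$. We write $\hat v=(v,\theta(v))\in\cL$, and we extend $\pi$ to $\cL$ through the horizontal component.

At a point of $\Gamma^*$ with $\pi\alpha=x$, the offset in direction $v$ is
\[
\theta(v)+\varrho\big(\eta(x+\pi v)-\eta(x)\big)+W_v(x)\in(0,1),\qquad W_v(x)\in\{0,1\}.
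\]
By Lemma~\ref{lem:rules}$(c)$, $W_v(x)+W_v(x+\iota)$ depends only on $v$ and $\bar x$. So $W_v$ has a mean $\overline W_v$, and the mean offset $\bar\delta_v=\theta(v)+\overline W_v\in(0,1)$ does not depend on $\eta$. Note that $\bar\delta_{-v}=1-\bar\delta_v$.

\subsection{Pinned contacts}

The constraints will be imposed with some play. A few contacts must however be kept under pressure, to prevent a slow drift of the heights of the columns.

Let $\varrho\gg\sigma_0\gg\sigma_1\gg\sigma_2>0$, and view $\cA_v$ as a subinterval of $(0,1)$. Two kinds of endpoints are called \emph{pinned}:
\begin{itemize}
\item both endpoints of $\cA_v$, when $v\in V_0$;
\item the endpoint $\theta^0(v)\bmod1$, when $\pm v=e_0+e_i$ and $i$ corresponds to one of the four gaps of $A_{g_1^*}$ and $A_{g_2^*}$ adjacent to $0$.
\end{itemize}
Move them inwards, by $\sigma_1$ and $\sigma_2$ respectively. Move all other endpoints outwards by $\sigma_0$. Denote the new lower and upper endpoints by $2\beta_v^-$ and $1-2\beta_v^+$ (for $v\in V_0$ they have crossed). Then $\beta_{-v}^\pm=\beta_v^\mp$.

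A pinned upper (resp.\ lower) endpoint of $\cA_v$ defines a \emph{pinned vector} $k$, namely the point of $\cL$ above $v$ with height in $(0,1)$ (resp.\ in $(-1,0)$). Let $\sigma(k)\in\{\sigma_1,\sigma_2\}$ be the amount by which the endpoint was moved. Let $\one_k$ be the function on $\cP$ equal to $1$ for the first kind and to $\one_{\cP_0}$ for the second, and let $w_k$ be its mean. The function $\one_k$ is invariant under translation by $\pi k$. By Lemma~\ref{lem:rules}$(d)$, it indicates the points of $\Gamma^*$ whose offset sits at this pinned endpoint. Set
\begin{equation}\label{eq:Pi}
\Pi(\theta)=\sum_{k\text{ pinned}}w_k\,|v|\,\big(\sigma(k)\pm(\theta-\theta^0)(v)\big)_+^{13},
\end{equation}
where $v$ is the horizontal part of $k$ and the sign is that of its height.

The convex function $\Pi$ has a minimizer $\theta^*=\theta^0+o(\sigma_2)$, as $\sigma_2\to0$, at which all its terms are positive and its Hessian is positive definite. To see this, use as coordinates the restriction of $\theta-\theta^0$ to $\ker\pi$ and, for $i=1,2$, its average over the two pinned directions above $g_i^*$. These two directions have the same length and carry opposite signs, so the minimum in the last two coordinates is at $0$. The terms with $v\in V_0$ have a nondegenerate minimum at $0$ in the first coordinates, and the other terms move it by $O(\sigma_2^{12})$.

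\subsection{The unit ball}

For $v\in V$ let
\[
\gamma_v(z)=\kappa_v^+\big(z-\tfrac12+\beta_v^+\big)_+^6+\kappa_v^-\big(-z-\tfrac12+\beta_v^-\big)_+^6,\qquad Q_v^\pm=\tfrac1{14}|v|\,\kappa_v^\pm(\beta_v^\pm)^7,
\]
with $\kappa_{-v}^\pm=\kappa_v^\mp$. We call \emph{free} the $m$ directions $e_1,\dots,e_{m-1}$ and $e_0+e_i$, for one auxiliary index $i$. They are linearly independent and not pinned. We take $\kappa_v^\pm=1$ unless $\pm v$ is free. For the free directions we choose $\kappa_v^\pm>1$ so that, for $\theta=\theta^*$,
\begin{equation}\label{eq:balance}
\sum_{v\in V}\big(\bar\delta_vQ_v^+-(1-\bar\delta_v)Q_v^-\big)\ell_v=0 .
\end{equation}
This is possible because $v$ and $-v$ contribute equally, and the coefficient of a free direction can take any real value.

Let $\zeta_1\ge0$ be a smooth radial bump function on $\R^{m-1}$. Set
\[
\zeta(y)=\nu^3\zeta_1(y/\nu),\qquad M_1=\int\zeta,\qquad M_2=\int\zeta^2,\qquad\text{so that}\quad M_1^2/M_2\to0\ \text{ as }\nu\to0 .
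\]
Let $\vartheta=1-\frac1{2m}$ and fix a small $c_0=c_0(m)>0$. Writing $y$ for the orthogonal projection of $x$ on $v^\perp$, define
\begin{align*}
\varphi_v(\xi)&=\max\big(\|y\|_{F_v},\,a_v+c_0|y|^2\big)-\vartheta+\zeta(y)\gamma_v(z),\qquad a_{-v}=a_v,\\
\varphi_\pm(\xi)&=\tfrac2\varpi\big(\|x\|_B-1+\varpi\big)_+-a_+,\\
K&=\big\{\xi\in2T:\ \ell_j(\xi)+\ve\varphi_j(\xi)\le1\ \text{ for all }j\in V\cup\{+,-\}\big\}.
\end{align*}
The term $\zeta\gamma_v$ shaves two thin vertical \emph{strips} from the facet $v$. They have lengths $\beta_v^\pm$ and start from the top and from the bottom.

The function $\varphi_v$ is convex on $2T$ if $\nu$ is small. Indeed, on the support of $\zeta$ its Hessian in $y$ is at least $c_0I$. The Schur complement is at least $\zeta\gamma_v''-c_0^{-1}|\nabla\zeta|^2(\gamma_v')^2$, which is nonnegative since $|\nabla\zeta|^2\le C\nu\zeta$ and $(\gamma_v')^2\le C\gamma_v''$. Hence, for small $\ve$, $K$ is the unit ball of a norm $N$.

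Let $\mu$ be the cone measure, defined on the boundary of a convex body by the polar coordinates $t^{d-1}dt\,d\mu$. Let $\bar\varphi_j$ be the integral of $\varphi_j$ over the facet $j$ of $T$ for this measure. The mean of $\|y\|_{F_v}$ over $F_v$ is $1-\frac1m$. So $\bar\varphi_v=0$ for a value $a_v>0$ such that $a_v+c_0|y|^2<1$ on $F_v$. Likewise $\bar\varphi_+=0$ for a value $a_+=O(\varpi)$. We use the $\bar\varphi_j$ as parameters instead of the $a_j$. The remaining freedom is
\[
\bt=\big((\bar\varphi_v)_{v\in V/\pm},\ \bar\varphi_+,\ (\kappa_v^+)_{v\text{ free}},\ \theta\big).
\]
Let $\bt^*$ be the value with $\bar\varphi_j=0$, $\theta=\theta^*$ and the amplitudes chosen in~\eqref{eq:balance}. We shall take $\bt=\bt_\ve\to\bt^*$ as $\ve\to0$ (Step~5 of Section~\ref{sec:proof}).

\medskip\noindent{\bf Order of the constants.} After $m$ and $\varrho$ we fix, in this order,
\[
R_0,\quad(\sigma_0,R_1),\quad t_0,\quad\sigma_1,\quad\sigma_2,\quad\nu,\quad\varpi,\quad\ve .
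\]
The radii $R_0,R_1$ and the threshold $t_0$ appear in Section~\ref{sec:proof}. Constants $c,C$ do not depend on $\nu,\varpi,\ve$. Constants $C'$, and the symbols $O(\ve^k)$ and $o(\cdot)$, may depend on $\nu$ and $\varpi$. We set $\Delta=\ve^2M_2$. A quantity is \emph{negligible} if the choice of $\sigma_1,\dots,\ve$ makes it an arbitrarily small multiple of $\Delta$. Examples are $\sigma_1\Delta$, $C\ve^2M_1^2$, $C\ve M_1\sqrt\Delta$, $C\ve^2\varpi$ and $o(\ve^2)$.

\section{The energy of a Voronoi cell}\label{sec:cell}

Let $f=N^r-1$. Let $(C_a)_{a\in\Gamma}$ be the Voronoi partition of $\Gamma$ for $N$, ties being broken lexicographically. The \emph{energy} of $a$ is
\begin{equation}\label{eq:Ea}
E_a=\int_{C_a}f(\xi-a)\,d\xi+\int_K|f|=\int_{(C_a-a)\triangle K}|f|\ \ge0 .
\end{equation}
Take $a=0$. For $\xi\in\partial K$ set
\[
\lambda(\xi,b)=\max\{\lambda\ge0:\xi-\lambda b\in K\},\qquad\lambda^*(\xi)=\max_{b\in\Gamma\setminus\{0\}}\lambda(\xi,b).
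\]
The point $t\xi$ is at least as close to $b$ as to $0$ if and only if $1/t\le\lambda(\xi,b)$. So if a maximizing chord meets the interior of $K$, the ray through $\xi$ leaves $C_0$ at $t=1/\lambda^*(\xi)$. Its contribution to $E_0$ is then
\[
\Psi(\lambda^*(\xi))\,d\mu(\xi),\qquad\Psi(\lambda)=\int_1^{1/\lambda}(t^r-1)\,t^{d-1}dt .
\]
The function $\Psi$ is nonnegative and decreases on $(0,1]$, with $\Psi(1)=\Psi'(1)=0$ and $\Psi''(1)=r$. If the chord goes from the face $j$ of $K$ to the opposite face $-j$, and $\ell_j(b)=2+\mathrm x$, then
\begin{equation}\label{eq:reg}
\lambda=\frac{2-\ve\psi}{2+\mathrm x},\qquad\psi=\varphi_j(\xi)+\varphi_{-j}(\xi-\lambda b),\qquad\Psi(\lambda)\sim\frac r8(\mathrm x+\ve\psi)^2
\end{equation}
as $\mathrm x,\ve\to0$. We call $\mathrm x$ the \emph{gap}.

We now consider a cell surrounded by columns. A family $\delta=(\delta_v)_{v\in V}$ is \emph{admissible} if
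\[
2\beta_v^--4\sigma_0\le\delta_v\le1-2\beta_v^++4\sigma_0\quad(v\in V),\qquad|\delta_v-\delta_{v'}|\ge\varrho/4\quad(v\sim v').
\]
The neighbours of $0$ are
\[
b_v^+=(v+u_v^+,\delta_v+s_v^+),\qquad b_v^-=(v+u_v^-,\delta_v-1+s_v^-),\qquad b_\pm=(u_\pm,\pm1+s_\pm).
\]
The \emph{joint} of the column $v$ is at height $\delta_v-\frac12$, and the cell has its own joints at heights $\pm\frac12$. Let $\bw$ be the collection of all the displacements $u$ and $s$, and let $E(\delta,\bw)$ be the energy of the cell. Set
\[
X=\sum|\ell_v(u_v^\pm)|+\sum|s_\pm|,\qquad Y=X+\sum|s_v^\pm|+\sum|u_\pm|,\qquad U=\sum|u_v^\pm| .
\]
The next two statements are uniform in $\bt$ near $\bt^*$ and in admissible $\delta$.

\begin{proposition}[Stability lemma]\label{prop:stab}
For small $\ve$, $E(\delta,\cdot)$ is differentiable at $0$, and its derivative is continuous in $(\delta,\bt)$. If $Y\le c\ve$ and $U\le1/C'$, then
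\[
E(\delta,\bw)\ge E(\delta,0)+DE(\delta,0)\cdot\bw+c\,(X^2+\ve U^2)-C'\ve Y^2 .
\]
\end{proposition}

The proof is given in the appendix. The second statement says that the columns slide at \emph{exactly} zero cost as long as the strips do not overlap. For a neighbour $b=b_v^\pm$, let $l(b)$ be one minus the absolute value of its height; this is the length of its contact with the cell. The gradient of an energy with respect to the position of a neighbour is called a \emph{force}.

\begin{proposition}[Free sliding]\label{prop:flat}
One can write $E(\delta,\bw)=E^\flat(\delta,\bw)+\sum_{v,\pm}I(b_v^\pm)$, with the following properties.

\smallskip\noindent$(a)$ $I(b)=I(-b)\ge0$, and $I(b_v^\pm)=0$ if $l(b_v^\pm)\ge2\beta_v^\pm+\sigma_0/2$. The functions $\ve^{-2}I$ converge in $C^2$ as $\ve\to0$. When $u_v^\pm=0$, the horizontal part of $\nabla I$ is parallel to $v$, and the limit of $\ve^{-2}I$ is
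\[
c_r\,|v|\,M_2\,(\kappa_v^\pm)^2\big(2\beta_v^\pm-l(b_v^\pm)\big)_+^{13},\qquad c_r>0 .
\]

\noindent$(b)$ $E^\flat(\delta,0)=e^\flat$ does not depend on $\delta$.

\smallskip\noindent$(c)$ At $\bw=0$, the forces $\Phi_\pm$ of $E^\flat$ on $b_\pm$ do not depend on $\delta$. The forces on $b_v^\pm$ are
\[
\Phi_v^+=(1-\delta_v)p_v+q_v^++\sum_{v'\sim v}q_{vv'}\one_{\{\delta_{v'}>\delta_v\}},\qquad
\Phi_v^-=\delta_vp_v+q_v^-+\sum_{v'\sim v}q_{vv'}\one_{\{\delta_{v'}<\delta_v\}},
\]
with constant vectors $p_v,q_v^\pm,q_{vv'}$. The $q_{vv'}$ are horizontal. The vectors $p_v$ and $\Phi_v:=\Phi_v^++\Phi_v^-=-\Phi_{-v}$ are parallel to $v$.

\smallskip\noindent$(d)$ Up to errors $O(\ve^2)$, one has $q_{vv'}=0$ and
\[
p_v=\tfrac{r\ve}2\big(\bar\varphi_v-M_1(Q_v^++Q_v^-)\big)\ell_v,\qquad q_v^\pm=\tfrac{r\ve}2M_1Q_v^\pm\ell_v,\qquad\Phi_\pm=\tfrac{r\ve}2\bar\varphi_+\ell_\pm .
\]
\end{proposition}

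\begin{proof}
$(a)$ The contact with $b=b_v^\pm$ carries two strips of length $\beta_v^\pm$, one from each cell, starting from its two ends. By admissibility $l(b)\ge\frac32\beta_v^\pm$. So the strips can overlap only away from the joints and from the ridges of $B$, where only $0$ and $b$ compete. Let $I(b)$ be the mixed second difference of the energy when the two strips are switched on and off independently.

The reflection through $b/2$ exchanges the two cells. Hence $2I(b)$ is the integral of the mixed difference of $\min(f,f(\cdot-b))$. This is nonnegative, because strips increase $f$ and the minimum is supermodular.

By~\eqref{eq:reg}, $I(b)$ is also the integral of the mixed difference, over $\{0,\ve\}^2$, of a $C^4$ function of $b$ and of the depths of the two strips. So $\ve^{-2}I$ converges in $C^2$. When $u_v^\pm=0$, the limit is $\frac r4$ times the $\mu$-integral of the product of the two strip profiles. The formula follows from $\int_0^ts^6(t-s)^6ds=\mathrm{const}\cdot t^{13}$. The direction of $\nabla I$ follows from the symmetry $y\mapsto-y$.

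\smallskip\noindent$(b)$, $(c)$ At $\bw=0$, the last integrand in~\eqref{eq:Ea} is supported within $O(\ve)$ of $\partial T$. The force on $b$ is the integral of
\[
-f\,\nabla N(\cdot-b)\,/\,|\nabla N-\nabla N(\cdot-b)|
\]
over the common boundary of the two cells. At a given point, both integrands depend only on those inequalities defining $K$ and its translates which are tight up to $O(\ve)$. Along the facet $v$ they are therefore independent of the height, except on the strips and in zones of width $O(\ve)$ around the joints. The joints concerned are those of the cell itself, of the column $v$, and of the columns $v'\sim v$.

Attach each strip to the joint from which it starts. By admissibility, zones attached to different joints are disjoint, apart from the overlaps which are accounted for by $I$. Changing $\delta$ translates each zone vertically and leaves its contribution unchanged. This gives $(b)$ and the form of the forces. Here $p_v$ is the force per unit height. The vector $q_{vv'}$ is the correction due to the joint of the column $v'$; it acts on whichever of $b_v^\pm$ is present at that height. It is horizontal, because $N(\cdot-b_v^\pm)$ does not depend on the height there.

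By $(b)$, $\Phi_v$ is horizontal. The vectors $p_v$ and $\Phi_v$ only involve $\varphi_{\pm v}$, $\varphi_\pm$, and the other $\varphi_{v'}$ near the ridges, where they equal $\|y\|_{F_{v'}}-\vartheta$. These data are invariant under the stabilizer of $v$, and we conclude by (P4).

\smallskip\noindent$(d)$ The force density is $O(\ve)$ and the zones around the joints have area $O(\ve)$. Elsewhere~\eqref{eq:reg} gives the density $\frac{r\ve}4\psi\,\ell_j+O(\ve^2)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:wang}}\label{sec:proof}

By Proposition~\ref{prop:flat}, the energy of a point of $\Gamma^*$ with position $p$ is $e^\flat+\sum_k\one_k(p)I(k)$. Here and below, sums over $k$ run over the pinned vectors. So the mean energy of $\Gamma^*$ is
\begin{equation}\label{eq:estar}
e^*=e^\flat+\sum_kw_kI(k).
\end{equation}
We compare this value with the mean energy of an arbitrary periodic quantizer $\Gamma$. All estimates are uniform in $\Gamma$. In Steps~1 to~4 we only assume that $\bt\to\bt^*$ as $\ve\to0$.

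\step{1}{A rough lower bound}
Call $a\in\Gamma$ \emph{hot} if $E_a\ge\ve$, and \emph{calm} if no hot point lies within distance $\log(1/\ve)$ of it. The set $\{|f|\le t\}$ has measure $O(t)$ for small $t$. So the cell of a point $a$ which is not hot differs from $a+T$ by a set of measure $o(1)$. In particular such points are uniformly separated.

Let $\ve\to0$, with $a$ calm. A ball of fixed radius around $a$ only meets the cells of points at bounded distance from $a$. Hence every local limit of $\Gamma-a$ is the set of centers of a tiling by $T$. By Lemma~\ref{lem:tiling}, the facet $v$ is divided into two pieces, of lengths $l_v^+=1-\delta_v$ and $l_v^-=\delta_v$, up to $o(1)$. Each piece is faced by one neighbour, with a gap $\mathrm x_v^\pm$. Formula~\eqref{eq:reg} applies on compact subsets of the interior of each piece.

We expand the square in~\eqref{eq:reg}. In the limit, the integral of $\psi$ over a piece is at most $CM_1l_v^\pm$ in absolute value, because $\bar\varphi_v\to0$. The integral of $\psi^2$ over the facet is a constant plus $|v|M_2O_v(\delta_v)$, where
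\[
O_v(\delta)=\int_{-1/2}^{1/2}\gamma_v(z)\,\gamma_{-v}^{\rm per}(z-\delta)\,dz
\]
and $\gamma^{\rm per}_{-v}$ is the $1$-periodic extension of $\gamma_{-v}$ from $[-\frac12,\frac12)$. The function $O_v$ is continuous on $\R/\Z$ and positive outside $[2\beta_v^-,1-2\beta_v^+]$. Fatou's lemma along subsequences now yields a constant $e_2$ such that, for calm $a$,
\begin{equation}\label{eq:rough}
E_a\ge\ve^2e_2+c\,\Delta\sum_vO_v(\delta_v)+c\sum_{v,\pm}l_v^\pm\min\big((\mathrm x_v^\pm)^2,\ve^2\big)-C\ve^2M_1^2-o(\ve^2).
\end{equation}
If the offsets stay away from $0$, then $a$ has two vertical neighbours. The horizontal facets then add a further term $c\sum\min(s_\pm^2,\ve^2)$.

For $\Gamma^*$ the same computation is exact up to $o(\ve^2)$, and the horizontal facets contribute at most $C\ve^2\varpi$. The terms $I(k)$ are negligible by Proposition~\ref{prop:flat}$(a)$. Thus
\begin{equation}\label{eq:e2}
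e^*-\ve^2e_2\quad\text{is negligible.}
\end{equation}

\step{2}{Good points}
A calm point is \emph{excited} if $E_a\ge\ve^2e_2+t_0\Delta$. A point is \emph{good} if all points within distance $R_1$ of it are calm and not excited.

Let $R_0$ be ten times a bound for the range of all the local quantities used in Steps~2 to~4. It depends only on $L$, $m$ and $\pi$. If $t_0$ is small, \eqref{eq:rough} shows that around a good point all offsets are within $2\sigma_0$ of the arcs $\cA_v$. So $\Gamma$ consists there of columns. We choose $\sigma_0$ small and $R_1$ large. By Lemma~\ref{lem:arcs} and compactness, the heights of the columns within distance $R_0$ are then within $\varrho/50$ of $\theta^0+\varrho\,\eta\circ\pi$, for some solution $\eta$.

The increments of $\eta$ are integers, so they are determined locally by $\Gamma$. By Lemma~\ref{lem:rules}$(a)$ they give an orientation and a position in $\cP$ to each point nearby. Replacing $\Gamma$ by $-\Gamma$ preserves energies and inverts $\eta$. We may therefore assume in Steps~2 to~4 that $\eta$ is standard.

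For $a$ near a good point and $k\in\cL$ of bounded length, let $\tau_ka$ be the point of $\Gamma$ closest to $a+k$. Set
\[
D_k(a)=\big(u_k(a),z_k(a)\big)=\tau_ka-a-k,\qquad S=D_{e_z}.
\]
We let $\tau_k$ act on functions by composition. The maps $\tau_k$ commute, and
\begin{equation}\label{eq:cocycle}
D_{k+k'}=D_k+\tau_kD_{k'},\qquad(\tau_k-1)D_{k'}=(\tau_{k'}-1)D_k .
\end{equation}
From now on, the offsets of $a$ are defined by $\delta_v=\theta(v)+z_{\hat v}+W_v\in(0,1)$. They are admissible, and $W_v$ is the function of $\eta$ introduced after~\eqref{eq:ground}. The displacements of the neighbours are
\begin{equation}\label{eq:disp}
b_v^+:\ (u_{\hat v},0)+W_vS_v,\qquad b_v^-:\ (u_{\hat v},0)+(W_v-1)S_v,\qquad b_+:\ S,\qquad b_-:\ -\tau_{-e_z}S,
\end{equation}
where $S_v$ is the value of $S$ at $b_v^-$. This defines $X$, $Y$ and $U$ at $a$. We also set $Z=\sum_k\one_k|z_k|$. We write $\widetilde X$ and $\widetilde Z$ for the maxima of $X$ and $Z$ over the points within distance $R_0/2$.

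By Step~1, $U=o(1)$ and $\widetilde X\le C\sqrt\Delta$. Two consecutive points of a column have a common neighbour in each direction $v$. So $\ell_v(u_{e_z})$ is a difference of two gaps, and
\begin{equation}\label{eq:Y}
|S|+Y\le C\widetilde X\le C\sqrt\Delta .
\end{equation}
We shall also need the rigidity estimate
\begin{equation}\label{eq:korn}
|(\tau_k-1)u_k|\le C\widetilde X .
\end{equation}
To prove it, interpolate $\alpha\mapsto u_{(\alpha,\theta(\alpha))}(a)$ affinely on the Delaunay simplices. Their edges belong to $V$, so the symmetric part of the gradient is at most $C\widetilde X$ on each of them. The gradients on two adjacent simplices agree on a hyperplane, and a skew matrix which is small on a hyperplane is small. Hence the interpolant is affine up to $C\widetilde X$ on bounded sets.

\step{3}{The local inequality}
Let $a$ be good. By~\eqref{eq:Y}, Proposition~\ref{prop:stab} applies. It also holds for $E^\flat$, since the second derivatives of $I$ are $O(\ve^2)$.

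We drop the nonnegative terms $I$, except those of the pinned vectors $k$ with $\one_k=1$ at $a$. For these, the limit function in Proposition~\ref{prop:flat}$(a)$ is convex in the height, with a positive second derivative at $k$. Hence
\[
I(k+D_k)\ge I(k)+\nabla I(k)\cdot D_k+c\,\Delta z_k^2-C'\ve^2|u_k|^2 .
\]
The last term is absorbed by $c\ve U^2$. Using~\eqref{eq:disp} and~\eqref{eq:estar}, we obtain
\begin{equation}\label{eq:local}
E_a-e^*\ge c\,(X^2+\Delta Z^2)-C'\ve\widetilde X^2+\Theta,
\end{equation}
where
\begin{align*}
\Theta={}&\sum_v\Phi_v\cdot u_{\hat v}+\sum_v(W_v\Phi_v-\Phi_v^-)\cdot S_v+\Phi_+\cdot S-\Phi_-\cdot\tau_{-e_z}S\\
&+\sum_k\big((\one_k-w_k)I(k)+\one_k\nabla I(k)\cdot D_k\big).
\end{align*}

\step{4}{Reduction of the first order terms}
We write $\psi\equiv\psi'$ if $\psi-\psi'$ is a sum of a bounded number of terms of two types:
\begin{itemize}
\item divergences $(\tau_k-1)J$, where the flux $J$ is a negligible local function;
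\item errors bounded by $\big(CM_1/\sqrt{M_2}+o(1)\big)\big(\widetilde X^2+\Delta\widetilde Z^2\big)$.
\end{itemize}
We use repeatedly the summation by parts
\[
\big((\tau_k-1)\psi\big)\psi'=(\tau_k-1)(\psi\psi')-(\tau_k\psi)(\tau_k-1)\psi' .
\]
All the vectors in Proposition~\ref{prop:flat}$(d)$ are bounded by $C\ve M_1$, and fluxes of size $C\ve M_1\widetilde X$ are negligible.

For $v'\sim v$, compute the offset of $\tau_{\hat v}a$ in the direction $v'-v$ from~\eqref{eq:cocycle}. This gives
\[
\one_{\{\delta_{v'}<\delta_v\}}=W_v-W_{v'}+\tau_{\hat v}W_{v'-v}.
\]
So the coefficient of $S_v$ in $\Theta$ is the sum of $-z_{\hat v}p_v$, of a constant, and of translates of the functions $W$ multiplied by constant horizontal vectors. Along a column the $W$ are constant, and $z_{\hat v}$ changes by at most $C\widetilde X$ at each step. Hence $S_v$ may be replaced by $\tau_{\hat v}S$.

\smallskip\noindent$\rhd$ \emph{The functions $W_v$ may be replaced by their means.} Fix $k_\iota\in\cL$ with $\pi k_\iota=\iota$. By Lemma~\ref{lem:rules}$(c)$, $W_v-\overline W_v$ is the sum of two terms. The first is a function of the position with mean zero. It lies in the range of the discrete Laplacian of the finite group $\cP$. The second is a function $\psi$ with $\tau_{k_\iota}\psi=-\psi$, so that $\psi=\frac14(\tau_{k_\iota}-1)^2\psi$. Thus $W_v-\overline W_v$ is a sum of terms $(\tau_k-1)^2\psi$, with $\psi$ bounded and constant along columns. For a constant horizontal vector $q$ with $|q|\le C\ve M_1$, two summations by parts and~\eqref{eq:cocycle} give
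\[
\big((\tau_k-1)^2\psi\big)\,q\cdot S\equiv(\tau_{2k}\psi)\,q\cdot(\tau_k-1)^2u_{e_z}=(\tau_{e_z}-1)\big[(\tau_{2k}\psi)\,q\cdot(\tau_k-1)u_k\big].
\]
The last flux is negligible by~\eqref{eq:korn}.

\smallskip\noindent$\rhd$ \emph{The term $z_{\hat v}\,p_v\cdot\tau_{\hat v}S$ is equivalent to $0$.} Choose $k'\in\cL$, depending only on the position of $a$, such that $\tau_{k'}a$ has position $0$. Set $h=-\frac12(z_{k'}+z_{k'+k_\iota})$. Two points of position $0$ in the same layer of $G$ are joined by a path made of pinned contacts and vertical steps, because $V_0$ generates $\ker\pi$. Therefore
\[
|z_{\hat v}-(\tau_{\hat v}-1)h|\le C(\widetilde Z+\widetilde X),\qquad|(\tau_{e_z}-1)h|\le C\widetilde X .
\]
The error $C\ve M_1\widetilde Z\widetilde X$ is of the allowed type. Hence
\[
z_{\hat v}\,p_v\cdot\tau_{\hat v}S\equiv-h\,p_v\cdot(\tau_{\hat v}-1)u_{e_z}=-h\,(\tau_{e_z}-1)(p_v\cdot u_{\hat v})\equiv0 .
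\]
The last step uses that $p_v$ is parallel to $v$, so that $|p_v\cdot u_{\hat v}|\le C\ve M_1X$.

\smallskip\noindent$\rhd$ \emph{The functions $\one_k$ may be replaced by $w_k$.} Write $\one_k-w_k$ as a sum of terms $(\tau_{k'}-1)\psi$, where $\psi$ is a function of the position which is invariant under $\tau_k$. Up to a divergence, $((\tau_{k'}-1)\psi)D_k$ equals
\[
-(\tau_{k'}\psi)(\tau_{k'}-1)D_k=-(\tau_k-1)\big[(\tau_{k'}\psi)D_{k'}\big].
\]
After multiplication by $I(k)$ or $\nabla I(k)$, all fluxes are negligible. Indeed $I(k)$ and $\partial_zI(k)$ are negligible, while the horizontal part of $\nabla I(k)$ is $O(\ve^2)$ and multiplies displacements which are $o(1)$. For the same reason we may expand $\partial_zI(k)\,z_k$ along the basis $\hat e_0,\dots,\hat e_{m-1},e_z$ of $\cL$, using~\eqref{eq:cocycle}.

\smallskip
Only constant coefficients remain:
\begin{equation}\label{eq:Theta}
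\Theta\equiv\sum_v\Xi_v\cdot u_{\hat v}+\Xi\cdot S+\sum_{i=0}^{m-1}\Xi'_i\,z_{\hat e_i}.
\end{equation}
They depend on $\ve$ and $\bt$, but not on $\Gamma$. The vector $\Xi_v=-\Xi_{-v}$ is the sum of $\Phi_v$ and of the horizontal parts of $w_k\nabla I(k)$, for $k$ above $v$. So it is parallel to $v$. The vector $\Xi'$ is the gradient of $\sum_kw_kI(k)$ with respect to $\theta$.

\step{5}{Choice of the parameters}
The coefficients in~\eqref{eq:Theta} are given by expressions which are defined and continuous for all $\bt$ near $\bt^*$. By Proposition~\ref{prop:flat}, uniformly there as $\ve\to0$,
\begin{align*}
\ve^{-1}\langle\Xi_v,v\rangle&\longrightarrow r\,\bar\varphi_v,\qquad\qquad\ve^{-2}\,\Xi'\longrightarrow c_rM_2\nabla\Pi(\theta),\\
\ve^{-1}\,\Xi&\longrightarrow r\,\bar\varphi_+\ell_++\frac r2\sum_v\Big(M_1\big(\bar\delta_vQ_v^+-(1-\bar\delta_v)Q_v^-\big)-\theta(v)\bar\varphi_v\Big)\ell_v .
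\end{align*}
There are as many equations as parameters. The limit map vanishes at $\bt^*$, by~\eqref{eq:balance} and the definition of $\theta^*$. Its differential at $\bt^*$ is block triangular and invertible. Indeed the first line determines the $\bar\varphi_v$ and $\theta$. The second then determines $\bar\varphi_+$ and the $\kappa_v^+$ of the $m$ free directions. By Brouwer's theorem, for small $\ve$ there is $\bt_\ve\to\bt^*$ at which all the coefficients vanish. This fixes the norm $N$ and the form $\theta$, and now
\[
\Theta\equiv0 .
\]

\step{6}{Summation}
Sums and cardinalities are taken over one period of $\Gamma$. Add~\eqref{eq:local} over the good points of each orientation. The divergences cancel, except for negligible fluxes at points within distance $R_0$ of a point which is not good. As $M_1/\sqrt{M_2}$ is small, the errors are absorbed by the terms $c(X^2+\Delta Z^2)$. The only exceptions are again negligible terms at the same places, since $X^2+\Delta Z^2\le C\Delta$ there.

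It remains to count the other points. By~\eqref{eq:rough} and~\eqref{eq:e2}, $E_a-e^*$ is at least $t_0\Delta$ minus a negligible amount if $a$ is excited. It is at least minus a negligible amount if $a$ is calm. It is at least $\ve-C\ve^2$ if $a$ is hot, and at least $-C\ve^2$ in all cases.

Every loss occurs within distance $R_0+R_1$ of an excited point, or within distance $2\log(1/\ve)$ of a hot point. Points which are not hot are uniformly separated. So an excited point pays for a bounded number of negligible losses. A hot point pays for at most $C\log^d(1/\ve)$ losses of size $C\ve^2$. Therefore
\begin{equation}\label{eq:key}
\sum_a(E_a-e^*)\ge\frac{t_0\Delta}2\,\#\{\text{excited}\}+\frac\ve2\,\#\{\text{hot}\}\ge c_\ve\,\#\{a:\ a\text{ is not good}\},
\end{equation}
where $c_\ve>0$ does not depend on $\Gamma$.

\step{7}{Conclusion}
Let $A=\int_K|f|-e^*>0$. By~\eqref{eq:Ea}, the left-hand side of~\eqref{eq:key}, divided by the volume of a period, equals
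\[
\mathcal E_r(\Gamma)+A\dens(\Gamma)-1 .
\]
For any $\Gamma$, the minimum of $\mathcal E_r+A\dens$ over the dilates of $\Gamma$ is attained. It equals $k_0\,Q_r(\Gamma,N)^{d/(d+r)}$, where $k_0>0$ depends only on $A,r,d$. Define $Q^*$ by $k_0(Q^*)^{d/(d+r)}=1$.

Applying~\eqref{eq:key} to the best dilate gives $Q_r(\Gamma,N)\ge Q^*$ for every periodic $\Gamma$. On the other hand $\mathcal E_r(\Gamma^*)+A\dens(\Gamma^*)=1$ by~\eqref{eq:estar}, so that $Q_r(\Gamma^*,N)\le Q^*$. Proposition~\ref{prop:inf} now yields
\[
Q_r([0,1]^d,N)=Q^*=Q_r(\Gamma^*,N).
\]
This proves $(a)$. If $\cW$ has a periodic tiling, then $\Gamma^*$ can be chosen periodic by Lemma~\ref{lem:rules}$(b)$.

Conversely, suppose that a periodic $\Gamma$ attains $Q^*$. After a dilation, \eqref{eq:key} shows that all its points are good. The maps $\tau_k$ then define an action of $\cL$ on $\Gamma$ which commutes with the periods. The quotient of $\Gamma$ by its periods is finite, so a subgroup of finite index of $\cL$ acts trivially on it. Along an orbit, the increments read locally in Step~2 are those of a single solution $\eta$, and they are periodic. By Lemma~\ref{lem:rules}$(b)$, $\cW$ has a periodic tiling. This proves $(b)$. \hfill$\Box$

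\section{Optimal quantizers at a large finite level}\label{sec:finite}

Inequality~\eqref{eq:key} also shows that the Wang tiles can be read in the solutions of the finite problem.

\begin{corollary}
Let $N$ be the norm of Theorem~\ref{thm:wang}. Let $\Gamma_n\subset[0,1]^d$ be quantizers with at most $n$ points such that
\[
n^{r/d}\int_{[0,1]^d}\min_{a\in\Gamma_n}N(\xi-a)^r\,d\xi\longrightarrow Q_r([0,1]^d,N).
\]
Set $t_n=(n\,\mathrm{vol}(T))^{1/d}$ and fix an integer $M$. Then, around all but $o(n)$ of its points, $t_n\Gamma_n$ consists of columns whose heights encode, as in Step~2, an $M\times M$ square correctly tiled by $\cW$.
\end{corollary}

\begin{proof}
By Step~7, $\Gamma^*$ is its own best dilate, and its density is $1/\mathrm{vol}(T)$. So the periodic quantizer $t_n(\Gamma_n+\Z^d)$ satisfies $\mathcal E_r+A\dens\le1+o(1)$. By~\eqref{eq:key}, only $o(n)$ of its points per period are not good. Good points are uniformly separated. Hence only $o(n)$ of them lie within a fixed distance of a point which is not good, or of the boundary of the cube.
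\end{proof}

\appendix
\section{Appendix: Proof of the stability lemma}

Throughout, $\delta$ is admissible, $Y\le c\ve$ and $U\le1/C'$. Let $\Sigma$ be the union of the ridges of $B$, and set
\[
\lambda_0=\frac{1+\ve\vartheta}{1+\ve}\in[1-\ve,\,1-c\ve].
\]
Near $\partial F_v$ we have $\varphi_v=\|y\|_{F_v}-\vartheta$. So the inequality $v$ in the definition of $K$ is an equality on the boundary of the facet $v$ of $\lambda_0B$. The lateral $\varphi_v$ are uniformly Lipschitz, and this gives two facts for small $\ve$.
\begin{itemize}
\item[(K1)] On the hypersurface $\ell_v+\ve\varphi_v=1$, all lateral inequalities hold if and only if $y\in\lambda_0F_v$, and then $\ell_v\ge\lambda_0$.
\item[(K2)] If $(x,z)\in K$, then $\|x\|_B\le\lambda_0+C\ve\dist(x,\lambda_0\Sigma)$.
\end{itemize}
When $\ell_j(b)$ is negative and bounded away from $0$, the \emph{branch} $\lambda_j(\xi,b)$ is the solution of
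\begin{equation}\label{eq:branch}
\lambda=\frac{\ell_j(\xi)-1+\ve\varphi_j(\xi-\lambda b)}{\ell_j(b)} .
\end{equation}
Suppose that $\xi$ lies on the lateral face $v$, at distance $t$ from the face $v'\ne v$. Then $\ell_{v'}(\xi)\le\lambda_0-ct$. Also, $\varphi_{-v'}\ge\lambda_0-\vartheta-C(t+U)$ at the point where it is evaluated in~\eqref{eq:branch}. Hence
\begin{equation}\label{eq:other}
\lambda_{-v'}(\xi,b_{v'}^\pm)\le\lambda_0-ct+C(Y+\ve U).
\end{equation}

\step{1}{A relaxed chord}
We keep only the main inequalities and define
\[
\tilde\lambda(\xi,b_v^\pm)=\min(\lambda_{-v},\lambda_\mp),\qquad\tilde\lambda(\xi,b_\pm)=\lambda_\mp,\qquad\tilde\lambda^*=\max_b\tilde\lambda(\cdot,b).
\]
Then $\lambda^*\le\tilde\lambda^*=1+O(\ve)$. Between $0$ and $\bw$, the branches of $\tilde\lambda^*$ change by at most $CY+C'\ve U$.

Consider the vertical neighbours. Let $\xi$ be near the top or the bottom of $K$. Suppose first that some lateral inequality has slack at most $c_1\ve$ at $\xi$, where $c_1$ is a small constant. By (K1), some lateral neighbour has $\tilde\lambda\ge1-\frac54\ve$. The same holds for $\lambda$ if $U\le c\ve$. On the other hand $\tilde\lambda(\xi,b_\pm)\le1-\frac74\ve$, because $\varphi_\pm$ is close to $2$ there. Suppose next that all lateral slacks exceed $c_1\ve$. Then the lateral inequalities hold along the whole chord towards $b_\pm$. So lateral inequalities play no role for the vertical neighbours in what follows.

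Let $b$ be a lateral neighbour. By (P3) and admissibility, $\xi$ and $\xi-b$ cannot be close to the same facet of $T$. So, when $\lambda(\xi,b)$ is close to $1$, it is a minimum of branches and the chord meets the interior of $K$.

It follows that $\lambda^*=\tilde\lambda^*$ unless $x$ is within $C(\ve+U)$ of $\Sigma$. In that region the lateral $\varphi_v$ involved are close to $1-\vartheta>0$ and $\varphi_\pm$ is close to $2$, so $\tilde\lambda^*\le1-c\ve$. As $\Psi$ decreases on $(0,1]$, every ray contributes at least $\Psi(\lambda^*)$ to the energy, however ties are broken, and
\begin{equation}\label{eq:mono}
\Psi(\lambda^*)\ge\Psi(\tilde\lambda^*)\quad\text{on }\partial K .
\end{equation}
Let $\Omega\subset\partial K$ be the set where $x$ is within $C\ve$ of $\Sigma$ and $z$ is within $C\ve$ of the height of a joint. Its measure is $O(\ve^2)$, and its projection along any direction of a face has measure $O(\ve)$. By (K1) and~\eqref{eq:other}, $\lambda^*=\tilde\lambda^*$ outside $\Omega$ when $\bw=0$.

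\step{2}{Branches cross transversally}
Say that $\lambda_j(\cdot,b)$ \emph{competes} at $\xi$ if, for $\bw=0$, both $\lambda_j(\xi,b)$ and $\lambda(\xi,b)$ are within $\ve/4$ of $\lambda^*(\xi)$. We use the same definition for the relaxed chord. Only competing branches can realize $\tilde\lambda^*$ at $\bw$. The same is true for $\lambda^*$ if $U\le c\ve$.

We claim that two competing branches have different indices $j$. If a common index were horizontal, two adjacent columns would have joints at the same height, which admissibility forbids. If it were lateral, (P3) would force the two neighbours to be $b_v^+$ and $b_v^-$. Adding their two horizontal inequalities shows that one of their chords has $\lambda\le1-\frac74\ve$. Hence $\lambda^*\le1-\frac32\ve$. But if $\xi$ lies on the face $v$, the competing lateral branch is at least $\lambda_0$ by (K1). If $\xi$ lies on another face $v'$, the column $v'$ has no joint at this height, so $\lambda^*\ge\lambda_0$. Both cases are contradictory, and the claim follows.

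Let $\xi$ lie on the face $i$. Up to a function with Lipschitz norm $O(\ve)$, the branch $\lambda_j(\cdot,b)$ is the restriction of the linear form $(\ell_j-\ell_i)/\ell_j(b)$ to the hyperplane $\ell_i=1$. The forms $\ell_i,\ell_j,\ell_{j'}$ are distinct vertices of the polar of $T$, so they are not collinear. Two competing branches therefore cross transversally, uniformly in $\ve$. The set where they differ by at most $t$ has measure $O(t)$, and its intersection with $\Omega$ has measure $O(\ve t)$.

The functions $\varphi_j$ are Lipschitz and piecewise $C^2$, with interfaces of finite area. For a competing branch, the map $\xi\mapsto\xi-\lambda_jb$ is locally bi-Lipschitz, since $\ell_i(b)$ and $\ell_j(b)$ stay away from $0$. So the Taylor remainder of $\varphi_j$ in~\eqref{eq:branch} has integral $O((U+Y)^2)$.

In particular, for almost every $\xi$, the function $\bw\mapsto\lambda^*$ is smooth near $0$. It is also Lipschitz near $0$, uniformly in $\xi$. The differentiability of $E$ and the continuity of its derivative follow by dominated convergence.

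Let $\lambda^*_{(0)}$ and $\dot\lambda$ be the value and the derivative of $\lambda^*$ at $\bw=0$. A change of active branch affects a set of measure proportional to the perturbation, by an amount proportional to the perturbation. Hence
\begin{align}
\int_{\partial K\setminus\Omega}\big|\tilde\lambda^*-\lambda^*_{(0)}-\dot\lambda\cdot\bw\big|\,d\mu&\le C'(Y^2+\ve U^2),\label{eq:T1}\\
\int_{\Omega}\big|\lambda^*-\lambda^*_{(0)}-\dot\lambda\cdot\bw\big|\,d\mu&\le C'\ve\,(Y+U)^2\qquad\text{if }U\le c\ve .\label{eq:T2}
\end{align}

\step{3}{Expansion of the energy}
The function $\Psi$ is uniformly convex near $1$, and $|\Psi'(\lambda^*_{(0)})|\le C\ve$. On the bulk of each contact, \eqref{eq:reg} shows that $\tilde\lambda^*-\lambda^*_{(0)}$ is minus half the gap, up to $C'\ve(U+Y)$. With~\eqref{eq:T1} this gives
\[
\int_{\partial K\setminus\Omega}\Big(\Psi(\tilde\lambda^*)-\Psi(\lambda^*_{(0)})-\Psi'(\lambda^*_{(0)})\,\dot\lambda\cdot\bw\Big)d\mu\ge cX^2-C'\ve Y^2-C'\ve^2U^2 .
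\]
The corresponding integral over $\Omega$, with $\lambda^*$ in place of $\tilde\lambda^*$, is at least $-C'\ve^2(Y+U)^2$. If $U\le c\ve$, this follows from~\eqref{eq:T2}. Otherwise it follows from $\Psi\ge0$ and $\mu(\Omega)=O(\ve^2)$. Therefore
\begin{equation}\label{eq:almost}
E(\delta,\bw)\ge E(\delta,0)+DE(\delta,0)\cdot\bw+cX^2-C'\ve Y^2-C'\ve^2U^2+\int_{\partial K\setminus\Omega}\big(\Psi(\lambda^*)-\Psi(\tilde\lambda^*)\big)d\mu .
\end{equation}

\step{4}{The ridges resist horizontal sliding}
By~\eqref{eq:mono} the last integrand is nonnegative. If $U\le C_1Y$, where $C_1$ is a large constant, then~\eqref{eq:almost} already proves the proposition. Otherwise there is a neighbour $b=b_v^\pm$ whose horizontal displacement has a component $u^\perp\in v^\perp$ with $|u^\perp|\ge cU$.

Choose a facet of $F_v$ whose outer normal has scalar product at least $c|u^\perp|$ with $-u^\perp$. Along it there is a set of $y\in\lambda_0F_v$, of measure at least $cU$, on which
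\[
\dist(y,\lambda_0\partial F_v)\ge cU,\qquad\dist(y-u^\perp,\lambda_0F_v)\ge cU .
\]
Consider the points $\xi$ of the face $v$ with such a coordinate $y$, whose height is in the contact with $b$ and away from all joints. They lie outside $\Omega$ and have measure at least $cU$. At these points $\tilde\lambda^*\ge\lambda_0-C(Y+\ve U)$.

We claim that $\lambda^*\le\lambda_0-c_2U$ at these points, for a small constant $c_2$. For the columns $v'\ne v$, this follows from~\eqref{eq:other}. For $b$ itself, take $\lambda=\lambda_0-c_2U$. The horizontal part of $\xi-\lambda b$ is within $C(c_2U+Y+\ve U)$ of $-\lambda_0v/2+y-u^\perp$. The latter point is within $CU$ of $\lambda_0\Sigma$, and its gauge $\|\cdot\|_B$ is at least $\lambda_0+cU$. By (K2), $\xi-\lambda b\notin K$ if $c_2$ is small and $C_1$ is large. This proves the claim.

Finally, $\Psi'\le-c\ve$ on $[\frac12,1-c\ve]$. So the last integrand in~\eqref{eq:almost} is at least $c\ve U$ on a set of measure at least $cU$. The integral is thus at least $c\ve U^2$, which absorbs $C'\ve^2U^2$. \hfill$\Box$

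\end{document}
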